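\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{\bf Theorem}[section]
\newtheorem{Proposition}[Theorem]{\bf Proposition}
\newtheorem{Remark}[Theorem]{\bf Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\prdim}{\mbox{\rm pr-dim}}

\begin{document}

\title[Short proofs of Shimoda's conjecture and its graded form]{Short proofs of Y. Shimoda's conjecture\\ and of its graded form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shimoda's conjecture predicts that a Noetherian local ring has dimension at most two if its non-maximal prime ideals are complete intersections. S.~Goto, L.~O'Carroll and F.~Planas-Vilanova proved this for certain rings of multiplicity at most three, and used a Bertini Theorem to prove a graded form of the conjecture in characteristic zero. We give short proofs of both results, based on the equations of the twisted cubic. The local proof is a descent on lengths and gives the conjecture for every Noetherian local ring. The graded proof consists of two applications of Krull's Height Theorem and works over every field.
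\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $(R,\fm)$ be a Noetherian local ring, and write $\mu(I)$ for the least number of generators of an ideal $I$. J.~Sally showed that $\mu$ is bounded on the prime ideals of $R$ when $\dim(R)\leq 2$, and asked whether such a bound forces $\dim(R)\leq 2$ (see \cite[pp.~52--53]{sa}). Y.~Shimoda \cite{shi} singled out the extreme case. Following \cite{gop1}, call $R$ a \emph{Shimoda ring} if $\mu(\fp)=\height(\fp)$ for each prime $\fp\neq\fm$. The conjecture is that such a ring has dimension at most $2$.

S.~Goto, L.~O'Carroll and F.~Planas-Vilanova obtained two theorems in this direction. The first \cite[Theorem~2.3]{gop1} confirms the conjecture for regular rings, and for complete rings of multiplicity at most $3$ that contain their residue field, assumed infinite. In \cite{gop2} they simplified its proof and reached Gorenstein Nagata rings, still of multiplicity at most $3$ and with infinite residue field. The general case is recorded as open in the recent paper \cite{gp}, which answers Sally's question for regular local rings containing a field of characteristic $0$.

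The second theorem \cite[Theorem~3.6]{gop1}, stated there as the main result, concerns a standard graded algebra $A$ over a field of characteristic $0$. It says that if $\mu(\fp)=\height(\fp)$ for each relevant homogeneous prime $\fp$, then $\operatorname{Proj}(A)$ has dimension at most $2$. The proof shows that $A$ is a Cohen-Macaulay domain, reduces its dimension, builds a determinantal prime of $A[X,Y]$ following \cite{suv}, returns to $A$ through two uses of H.~Flenner's Bertini Theorem \cite{f}, and counts generators with the Hilbert-Burch Theorem. Two further proofs, sketched in \cite[Section~4]{gop1}, adapt work of M.~Miller \cite{miller} and also depend on a Bertini Theorem.

Here we prove both theorems directly, without their additional hypotheses. As in \cite{gop1}, the ideals of interest come from the minors of a $2\times 3$ matrix. We use
\begin{equation}\label{minors}
y^2-uz,\qquad yz-uw,\qquad z^2-yw,
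\end{equation}
the equations of the twisted cubic $(y,z,w)=(ut,ut^2,ut^3)$. We never have to prove that a given ideal is prime. Instead we take a prime minimal over two elements, bound its height by Krull's Height Theorem, and apply the hypothesis to it.

In Section~\ref{local} we prove the local conjecture in general. The idea of comparing an upper bound for a length with a divisibility property of that length comes from the proof of \cite[Proposition~2.6]{gop1} and from \cite[Section~2]{gop2}. The new point is that in a Shimoda ring the construction can be repeated. This produces an infinite descent, so no bound on the multiplicity is needed. Sally's question itself is not settled here.

In Section~\ref{graded}, which can be read on its own, we prove the graded theorem over an arbitrary field. There it is enough to count linear forms and quadrics in two prime ideals.

No result of the papers above is used in the proofs. Beyond basic facts on dimension and length, we need two textbook theorems. \emph{Krull's Height Theorem} states that, in a Noetherian ring, a prime minimal over $r$ elements has height at most $r$ (\cite[Theorem~13.5]{mat}). The \emph{analytic independence of parameters}, used only in Section~\ref{local}, states that a homogeneous polynomial over a Noetherian local ring that vanishes at a system of parameters has all its coefficients in the maximal ideal (\cite[Theorem~14.5]{mat}).

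\section{The Shimoda Conjecture for rings of any multiplicity}\label{local}

This section is devoted to the following statement, which contains \cite[Theorem~2.3]{gop1}.

\begin{Theorem}\label{thm-local}
A Noetherian local ring $(R,\fm)$ of dimension $d\geq 3$ has a prime ideal $\fp\neq\fm$ with $\mu(\fp)\geq d$. In particular, every Shimoda ring has dimension at most $2$.
\end{Theorem}

\begin{Remark}\label{reduction}{\rm
It is enough to treat $d=3$ (cf.\ \cite[Remark~2.4]{gop1}). Indeed, if $d>3$, prime avoidance gives $a\in\fm\setminus\fm^2$ outside the minimal primes of $R$, so that $\dim(R/aR)=d-1$. For a prime $\fp$ containing $a$ we have $a\notin\fm\fp$, whence $\mu(\fp)=\mu(\fp/aR)+1$. Now use induction on $d$.
}\end{Remark}

For the rest of the section, let $d=3$. Fix a prime $\fq_0$ with $\dim(R/\fq_0)=1$ and an element $x\in\fm\setminus\fq_0$. If $\fq$ is a prime with $\dim(R/\fq)=1$ and $x\notin\fq$, set
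\[
\lambda(\fq)=\length_R(R/(\fq+xR)),
\]
a positive integer. For such a prime and an integer $n\geq 1$, call $(\fq,n)$ an \emph{Eisenstein pair} if some element $\theta$ of the quotient field of $R/\fq$ satisfies
\begin{equation}\label{eisenstein}
\theta^n=xF(\theta),\quad\mbox{where } F\in R[T],\ \deg(F)<n,\ F(0)=1.
\end{equation}
For example, $(\fq_0,1)$ is an Eisenstein pair, with $\theta=x$ and $F=1$. We need two properties of these pairs.

\begin{Proposition}\label{divides}
If $(\fq,n)$ is an Eisenstein pair, then $n$ divides $\lambda(\fq)$.
\end{Proposition}

\begin{Proposition}\label{triple}
If $(\fq,n)$ is an Eisenstein pair and $\fq=(y,z)$, then there is an Eisenstein pair $(\fp,3n)$ with $\fq^2\subseteq\fp+xR$.
\end{Proposition}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Suppose that every non-maximal prime of $R$ is generated by two elements. By Proposition~\ref{divides}, the ratio $\lambda(\fq)/n$ is a positive integer for each Eisenstein pair $(\fq,n)$. Choose a pair for which it is least, write $\fq=(y,z)$, and take $(\fp,3n)$ as in Proposition~\ref{triple}.

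The ring $S=R/xR$ has dimension $2$, and $y,z$ is a system of parameters of $S$. By analytic independence, $\fq^2S=(y^2,yz,z^2)S$ needs three generators. Since $\fp S$ needs at most two, the inclusion $\fq^2S\subseteq\fp S$ is strict. Moreover, $\fq S/\fq^2S$ is a quotient of $(S/\fq S)^2$. Therefore
\[
\lambda(\fp)=\length_R(S/\fp S)<\length_R(S/\fq^2S)\leq 3\lambda(\fq).
\]
Thus $\lambda(\fp)/(3n)<\lambda(\fq)/n$, contrary to the choice of $(\fq,n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{divides}]
Set $D=R/\fq$ and $E=D[\theta]$. By (\ref{eisenstein}), $E$ is a finite $D$-module, so the torsion module $C=E/D$ has finite length. Multiplication by $x$ and the Snake Lemma give an exact sequence
\[
0\to (0:_Cx)\to D/xD\to E/xE\to C/xC\to 0,
\]
whose outer terms have the same length. Hence $\lambda(\fq)=\length_D(E/xE)$.

As $E$ is integral over $D$, each maximal ideal of $E$ contains $x$, and so contains $\theta$ by (\ref{eisenstein}). Since $F(0)=1$, it follows that $F(\theta)$ is a unit of the domain $E$. Thus $xE=\theta^nE$, and $\lambda(\fq)=n\cdot\length_D(E/\theta E)$.
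\end{proof}

The next proof uses the classical quadric and cubic that define the twisted cubic set-theoretically (see \cite{va} for equations of this kind).

\begin{proof}[Proof of Proposition~\ref{triple}]
In (\ref{eisenstein}), write $F=\sum_{i<n}c_iT^i$ and $\theta=b/a$, with $a,b\in R$ and $a\notin\fq$. Clearing denominators, we find $r,s\in R$ such that
\begin{equation}\label{cleared}
b^n-x\sum_{i<n}c_ia^{n-i}b^i=ry+sz\quad\mbox{in } R.
\end{equation}
Set $u=xa^n$ and $w=xa^{n-1}b$, and let $\fp$ be a prime minimal over the two elements
\[
f=y^2-uz,\qquad g=z^3-2yzw+uw^2
\]
of $\fm$. By Krull's Height Theorem, $\fp\neq\fm$. If $u\in\fp$, then $f$ and $g$ show in turn that $y\in\fp$ and $z\in\fp$. This is impossible, because $u\notin\fq$ and so $\fq+uR$ is $\fm$-primary. Hence $u$, $x$ and $a$ lie outside $\fp$.

Now work in the quotient field of $R/\fp$, and put $t=y/u$. From $f=0$ we get $z=ut^2$, and then $0=g=u(ut^3-w)^2$. Thus
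\[
y=ut,\qquad z=ut^2,\qquad w=ut^3.
\]
In particular, the three elements (\ref{minors}) lie in $\fp$. As $u,w\in xR$, this gives $\fq^2\subseteq\fp+xR$. So $\fp+xR$ is $\fm$-primary, and $\dim(R/\fp)=1$.

Finally, $w=ut^3$ means that $b=at^3$. Substituting for $b$, $y$ and $z$ in (\ref{cleared}) and dividing by $a^n$, we obtain
\[
t^{3n}=x\,\bigl(F(t^3)+rt+st^2\bigr).
\]
The polynomial $F(T^3)+rT+sT^2$ has constant term $1$ and degree less than $3n$, so $(\fp,3n)$ is an Eisenstein pair.
\end{proof}

\begin{Remark}{\rm
For the initial pair $(\fq_0,1)$ one can take $a=1$ and $b=x$. The elements (\ref{minors}) then generate $(y^2-xz,\,yz-x^3,\,z^2-x^2y)$. This is the ideal of Herzog-Northcott type \cite{op} attached to the monomial curve $(t^3,t^4,t^5)$, which is studied in \cite[Corollary~2.7 and Proposition~2.8]{gop1}.
}\end{Remark}

\section{The Shimoda Conjecture for standard graded algebras over any field}\label{graded}

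Let $A$ be a standard graded algebra over a field $k$, that is, $A_0=k$ and $A$ is generated over $k$ by finitely many linear forms. Let $\cm$ be its irrelevant ideal, and write $\prdim(A)=\dim(A)-1$ for the dimension of $\operatorname{Proj}(A)$. As in \cite{gop1}, call $A$ a \emph{gr-Shimoda ring} if $\mu(\fp)=\height(\fp)$ for each homogeneous prime $\fp\neq\cm$.

Recall that primes minimal over a homogeneous ideal are homogeneous, and that $\height(\cm)=\dim(A)$. Also, $A$ contains $\dim(A)$ algebraically independent linear forms: pass to the quotient by a minimal prime of largest dimension, and select a transcendence basis among the generators. Finally, if a homogeneous ideal $J$ is zero in degrees less than $i$, then $J_i$ embeds in $J/\cm J$, so that
\begin{equation}\label{count}
\dim_k(J_i)\leq\mu(J).
\end{equation}

The following is \cite[Theorem~3.6]{gop1}, with no restriction on $k$.

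\begin{Theorem}\label{thm-graded}
If $A$ is a gr-Shimoda ring, then $\prdim(A)\leq 2$.
\end{Theorem}

\begin{proof}
Suppose that $\dim(A)\geq 4$, and choose algebraically independent linear forms $u,y,z,w$. Let $\fq$ be a prime minimal over $(y,z,w)$, and let $\fp\subseteq\fq$ be a prime minimal over $(y^2-uz,\,yz-uw)$. These primes are homogeneous, and by Krull's Height Theorem their heights are at most $3$ and $2$. So both differ from $\cm$, and the hypothesis gives
\[
\mu(\fq)\leq 3,\qquad\mu(\fp)\leq 2.
\]
By (\ref{count}), the linear forms in $\fq$ are spanned by $y,z,w$. In particular $u\notin\fq$, so $t=y/u$ is an element of the maximal ideal of the local domain $(A/\fp)_{\fq}$. In this domain,
\[
y=ut,\qquad z=y^2/u=ut^2,\qquad w=yz/u=ut^3.
\]

Hence $\fp$ contains all three quadrics $y^2-uz$, $yz-uw$ and $z^2-yw$, and these are linearly independent over $k$. Since $\mu(\fp)\leq 2$, it follows from (\ref{count}) that $\fp$ contains a non-zero linear form. This form lies in $\fq$, so it equals $\alpha y+\beta z+\gamma w$, with $\alpha,\beta,\gamma\in k$ not all zero. Therefore
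\[
\alpha t+\beta t^2+\gamma t^3=0\quad\mbox{in }(A/\fp)_{\fq}.
\]
As $t$ lies in the maximal ideal, the left-hand side is a power of $t$ times a unit. So $t=0$, and $\fp$ contains the three independent linear forms $y,z,w$. By (\ref{count}), this contradicts $\mu(\fp)\leq 2$.
\end{proof}

\begin{Remark}{\rm
The bound is attained by a polynomial ring in three variables over an algebraically closed field (\cite[Remark~3.7]{gop1}). Note also that the proof applies the hypothesis to the auxiliary prime $\fq$ as well as to $\fp$. This is what takes the place of the Bertini Theorem. For the same reason, the argument does not recover the supplementary results \cite[Theorems~4.1 and 4.2]{gop1}, which construct primes of height $2$ in algebras not assumed to be gr-Shimoda.
}\end{Remark}

{\small
\begin{thebibliography}{GOP2}
\bibitem[Fle]{f}{H. Flenner, Die S\"atze von Bertini f\"ur lokale Ringe. Math. Ann. {\bf 229} (1977), 97--111.}
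\bibitem[GP]{gp}{L. Gonz\'alez, F. Planas-Vilanova, Explicit minimal generating sets of a family of prime ideals with unbounded minimal number of generators in a three-dimensional power series ring. Preprint (2026), arXiv:2604.00638.}
\bibitem[GOP1]{gop1}{S. Goto, L. O'Carroll, F. Planas-Vilanova, Sally's question and a conjecture of Shimoda. Nagoya Math. J. {\bf 211} (2013), 137--161. Numbering as in arXiv:1209.0672.}
\bibitem[GOP2]{gop2}{S. Goto, L. O'Carroll, F. Planas-Vilanova, Non-complete intersection prime ideals in dimension $3$. arXiv:1310.7364 (2013).}
\bibitem[Mat]{mat}{H. Matsumura, Commutative ring theory. Cambridge Studies in Advanced Mathematics, 8. Cambridge University Press, Cambridge, 1986.}
\bibitem[Mil]{miller}{M. Miller, Bourbaki's theorem and prime ideals. J. Algebra {\bf 64} (1980), 29--36.}
\bibitem[OP]{op}{L. O'Carroll, F. Planas-Vilanova, Ideals of Herzog-Northcott type. Proc. Edinb. Math. Soc. (2) {\bf 54} (2011), 161--186.}
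\bibitem[Sal]{sa}{J.D. Sally, Numbers of generators of ideals in local rings. Lecture Notes in Pure and Applied Mathematics, 35. Marcel Dekker, New York, 1978.}
\bibitem[Shi]{shi}{Y. Shimoda, On power stable ideals and symbolic power ideals. Proceedings of the 3rd Japan-Vietnam Joint Seminar on Commutative Algebra, Hanoi, 2007, 90--95.}
\bibitem[SUV]{suv}{A. Simis, B. Ulrich, W.V. Vasconcelos, Jacobian dual fibrations. Amer. J. Math. {\bf 115} (1993), 47--75.}
\bibitem[Val]{va}{G. Valla, On determinantal ideals which are set-theoretic complete intersections. Compositio Math. {\bf 42} (1980/81), 3--11.}
\end{thebibliography}}

\end{document}
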